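# Volume growth and large-scale rigidity of horospheres in closed negatively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtois, Lessa and Sequeira asked whether all horospheres in the universal cover of a closed negatively curved manifold have volume growth of one order $r^k$. We show that the answer is no in every dimension $n\ge3$, even with pinching arbitrarily close to $1$, and that horospheres may have no growth exponent at all. Nevertheless, in every closed negatively curved manifold almost all horospheres have the same exponent, which we identify. We characterize the manifolds for which the answer is yes, and show that they include all negatively curved metrics $C^0$-close to a given locally symmetric one. Finally, one horosphere with uniformly Euclidean volume growth forces constant curvature, and one horosphere quasi-isometric to a finitely generated group forces local symmetry.

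## 1. Introduction

Throughout, $M=\Gamma\backslash X$ is a closed connected Riemannian manifold of negative sectional curvature and dimension $n=d+1\ge3$, with universal cover $X$. A unit vector $v$ determines a horosphere $H(v)$, centred at the forward endpoint of $v$. A horosphere $H$ carries its induced metric, with distance $d_H$ and balls $B_H(x,r)$. It has *growth of order $r^k$* if $\operatorname{vol}B_H(x,r)\asymp r^k$ for large $r$, with constants that may depend on $H$ and $x$. We write $\underline k(H)$ and $\overline k(H)$ for the lower and upper limits of $\log\operatorname{vol}B_H(x,r)/\log r$ as $r\to\infty$.

**Question** [CLS, Question 1]. Is there $k$ such that every horosphere of $X$ has growth of order $r^k$?

### Previous results

If the curvature lies in $[-b^2,-1]$, comparison gives $d/b\le\underline k\le\overline k\le db$. Courtois, Lessa and Sequeira [CLS] computed the growth of horospheres in the diagonal Heintze groups $\mathbb R\ltimes\mathbb R^d$. These have no compact quotient unless their curvature is constant. For closed manifolds, they note that even the existence of an order of growth for individual horospheres was unknown.

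Besson, Courtois and Hersonsky [BCH] study how far the intrinsic geometry of horospheres determines $M$. They prove that one horosphere of nonnegative scalar curvature, for instance a flat one, forces constant curvature. That hypothesis is infinitesimal, whereas ours are large-scale.

### New results

Let $h$ be the volume entropy of $M$. Fix $o\in X$ and put
$$\beta=\lim_{t\to\infty}\frac1t\log\operatorname{diam}S(o,t),\qquad k(M)=\frac h\beta,$$
where $\operatorname{diam}$ is the *intrinsic* diameter of the sphere. The number $k(M)$ is scale invariant.

**Theorem A.** *The limit $\beta$ exists and is positive. Every horosphere satisfies $\underline k(H)\ge k(M)$. For every fully supported ergodic invariant probability measure of the geodesic flow, almost every $v$ satisfies $\underline k(H(v))=\overline k(H(v))=k(M)$.*

This applies to the Liouville and Bowen–Margulis measures. "Almost every" cannot be improved to "every".

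**Theorem B.** *For every $n\ge3$ and $\varepsilon>0$ there is a closed $n$-manifold with curvature in $[-1-\varepsilon,-1]$ such that some horospheres have $\underline k(H)>k(M)$, and $\underline k(H(v))<\overline k(H(v))$ for a residual set of $v\in T^1M$.*

**Theorem C.** *The following are equivalent.*

1. *There is $k$ such that every horosphere has growth of order $r^k$.*
2. *$\operatorname{vol}B_H(x,r)\asymp r^{k(M)}$, uniformly in $H$, $x\in H$ and $r\ge1$.*
3. *Some horosphere is a doubling metric space at large scales.*
4. *$1+d_H(x,y)\asymp e^{\beta d_X(x,y)/2}$, uniformly in $H$ and $x,y\in H$.*
5. *The boundary $\partial X$ carries a visual metric that is geodesic.*

We call $M$ *regular* if these conditions hold.

**Theorem D.** *Let $(M,g_0)$ be locally symmetric. There is $\varepsilon>0$ such that every negatively curved metric $g$ with $e^{-\varepsilon}g_0\le g\le e^{\varepsilon}g_0$ is regular.*

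For a locally symmetric manifold modelled on the hyperbolic space over $\mathbb K$, let $Q=n-2+\dim_{\mathbb R}\mathbb K$. Its horospheres are nilpotent Lie groups with growth of order $r^Q$.

**Theorem E.**

1. *If $M$ does not have constant curvature, then for every horosphere $H$,*
$$r^{-(n-1)}\sup_{x\in H}\operatorname{vol}B_H(x,r)\longrightarrow\infty .$$
*In particular, one horosphere quasi-isometric to $\mathbb R^{n-1}$ forces constant curvature.*
2. *If $M$ is homotopy equivalent to a closed negatively curved locally symmetric manifold, then $k(M)\ge Q$, with equality if and only if $M$ is locally symmetric.*
3. *If one horosphere is quasi-isometric to a finitely generated group, or to a simply connected nilpotent Lie group, then $M$ is locally symmetric.*

By geometrization, part 2 covers all $3$-manifolds. So unless the curvature is constant, all their horospheres grow at least like $r^{2+\eta}$ for some $\eta>0$. Part 2 also strengthens Hamenstädt's entropy rigidity theorem [H2], since curvature $\le-1$ gives $\beta\ge1$ and hence $h\ge k(M)$. We do not know whether $k(M)\ge n-1$ in every homotopy type.

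Part 3 is related to a recent theorem of Groves, Stark, Walsh and Whyte [GSWW], which recognizes symmetric spaces up to quasi-isometry from a model horoball over a group. We assume nothing about the horoball, and our conclusion is isometric.

We study $d_H$ by counting steps in chains of small balls in $\partial X$. Such chains were used by Bonk and Foertsch [BF] and Kinneberg [Ki] in work on asymptotic curvature bounds. The main new tool is Proposition 3.3. It shows that whenever the geodesic of $v$ visits a certain open set, leaving the corresponding region of $H(v)$ is as costly as possible, up to a constant.

## 2. Two metrics on a horosphere

Scale the metric so that the curvature lies in $[-b^2,-1]$. Implicit constants depend only on $M$ and $o$ unless stated otherwise. Balls are closed unless stated otherwise. Write $Z=\partial X$, and $\phi_t$ for the geodesic flow.

### Standard facts

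For $p\in X$, the function $\rho_p(\xi,\eta)=e^{-(\xi|\eta)_p}$ is a metric of diameter $1$ on $Z$, and $\rho_p\le e^{d_X(p,q)}\rho_q$ [Bo]. The Gromov product $(\xi|\eta)_p$ is, up to a bounded error, the distance from $p$ to the geodesic $(\xi,\eta)$. Put $\rho=\rho_o$. The group $\Gamma$ preserves its cross-ratios. A *visual metric* is a metric comparable to a positive power of $\rho$.

The Patterson–Sullivan measure $\mu$ gives mass $\asymp r^h$ to $\rho$-balls of radius $r\le1$ [Co]. By cocompactness, the spaces $(Z,\rho_p)$ are uniformly Ahlfors $h$-regular.

Let $H$ be a horosphere centred at $\omega$. For $x\in H$, let $v_x$ be the unit vector at $x$ pointing to $\omega$, let $\bar x$ be its backward endpoint, and let $x^t$ be the base point of $\phi_tv_x$. The points $x^t$ form a horosphere $H^t$. We identify all the $H^t$ with $Z\setminus\{\omega\}$ through $x\mapsto\bar x$. By [HI],
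$$e^sd_{H^s}\le d_H\le e^{bs}d_{H^s}\quad(s\ge0),\qquad d_H\le\tfrac2b\sinh(\tfrac b2d_X).\tag{2.1}$$

The Hamenstädt metric on $H$ (compare [H1]) is
$$\rho_H(x,y)=\lim_{t\to\infty}e^t\rho_{p^t}(\bar x,\bar y)=\frac{\rho_p(\bar x,\bar y)}{\rho_p(\bar x,\omega)\,\rho_p(\bar y,\omega)},\qquad p\in H.\tag{2.2}$$
It does not depend on $p$, and $\rho_{H^t}=e^{-t}\rho_H$. We denote its balls by $\mathcal B_H(x,R)$. Taking $p=x$, so that $\rho_p(\bar x,\omega)=1$, the triangle inequality gives
$$\frac1{1+\rho_H(x,y)}\le\rho_x(\bar y,\omega)\le\frac1{\rho_H(x,y)}.\tag{2.3}$$
Hence $\rho_x\le\rho_H\le(1+R)^2\rho_x$ on $\mathcal B_H(x,R)$. Since $\frac12d_X(x,y)-C\le(\bar y|\omega)_x\le\frac12d_X(x,y)$, we also have
$$\rho_H\le e^{d_X/2}\lesssim1+\rho_H.\tag{2.4}$$

Horospheres depend continuously on $v$ in the $C^1$ topology on compact sets. Thus $\operatorname{vol}B_H(x,r)$ is a continuous positive function of $v_x\in T^1M$ for each $r>0$. Every strong stable leaf is dense in $T^1M$ [An]. By compactness, we obtain:

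**(M)** For every nonempty open $\mathcal O\subset T^1M$ there is $R$ such that every ball $B_H(x,R)$ contains a point $y$ with $v_y\in\mathcal O$.

In particular, $V(r):=\sup_{x\in H}\operatorname{vol}B_H(x,r)$ is the same for all $H$.

**Lemma 2.1.** *For $R\ge1$, $\operatorname{vol}\mathcal B_H(x,R)\asymp R^h$.*

*Proof.* Let $p=x^{\log R}$. On $\mathcal B_H(x,R)$ the metrics $\rho_H/R$ and $\rho_p$ are uniformly comparable. By (2.2), $\mathcal B_H(x,R/2)$ contains a $\rho_p$-ball of radius $1/3$. By Ahlfors regularity, maximal $1$-separated subsets, for $\rho_H$, of these two Hamenstädt balls have $\asymp R^h$ points. By (2.1) and (2.4), Hamenstädt balls of any fixed radius lie between intrinsic balls of fixed radii, so they have volume $\asymp1$. ∎

**Lemma 2.2.** *If $\operatorname{vol}B_H(x,r)=O(r^\kappa)$ for a nonmeagre set of vectors $v_x$, then $V(r)=O(r^\kappa)$.*

*Proof.* For each integer $C$, the set of $v_x$ with $\operatorname{vol}B_H(x,r)\le Cr^\kappa$ for all $r\ge1$ is closed. One of these sets has nonempty interior. Applying (M) to that interior gives $V(r)\le C(r+R)^\kappa$. ∎

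### Distortion functions

For $t\in\mathbb R$, define, over all horospheres,
$$U(t)=\sup\{d_H(x,y):\rho_H(x,y)\le e^t\},\qquad L(t)=\inf\{d_H(x,y):\rho_H(x,y)\ge e^t\}.$$
By (2.1) and (2.4), $0<L\le U<\infty$, and for $F=U$ or $F=L$,
$$e^sF(t)\le F(t+s)\le e^{bs}F(t)\qquad(t\in\mathbb R,\ s\ge0).\tag{2.5}$$

**Lemma 2.3.** *For $s,t\ge0$,*
$$U(t+s)\lesssim U(t)U(s),\qquad L(t)L(s)\lesssim L(t+s)\lesssim L(t)U(s).$$

*Proof.* Suppose that $\rho_H(x,y)\ge e^s$. Cut a shortest path from $x$ to $y$ in $H^s$ into at most $2d_{H^s}(x,y)/L(0)$ pieces of length less than $L(0)$. The ends of each piece are at $d_H$-distance at most $U(s)$.

Likewise, cut a shortest path in $H$ into at most $2d_H(x,y)/L(s)$ pieces of length less than $L(s)$. The ends of each are at $d_{H^s}$-distance at most $U(0)$. Thus
$$L(s)\,d_{H^s}(x,y)\lesssim d_H(x,y)\lesssim U(s)\,d_{H^s}(x,y).$$
Take suprema and infima. Pairs with $\rho_H<e^s$ contribute at most $U(s)$ to $U(t+s)$. ∎

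By Fekete's lemma, $\frac1t\log U(t)$ has a limit in $[1,b]$. We call it $\beta$, and check in Section 3 that this agrees with the introduction. Submultiplicativity of $U$ and supermultiplicativity of $L$ give
$$L(t)\lesssim e^{\beta t}\lesssim U(t)\qquad(t\ge0).\tag{2.6}$$
By Lemma 2.1, for every $H$, $x\in H$ and $t\ge0$,
$$\operatorname{vol}B_H(x,U(t))\gtrsim e^{ht}.\tag{2.7}$$

## 3. Barriers and the typical exponent

For $t\ge0$, let $N_t(\xi,\eta)$ be the least number of steps in a chain from $\xi$ to $\eta$ in $Z$ whose steps have $\rho$-length at most $e^{-t}$. This is a metric on $Z$.

**Lemma 3.1.**

(a) *If $0\le s\le t$ and $\rho(\xi,\eta)\le e^{-s}$, then $N_t(\xi,\eta)\lesssim U(t-s)$.*

(b) *For $\gamma\in\Gamma$, $N_t(\gamma\xi,\gamma\eta)\le C_\gamma N_t(\xi,\eta)$.*

(c) *If $x,y\in H$, $\rho_H(x,y)\ge1$ and $d_X(x^t,o)\le R$, then $N_t(\bar x,\bar y)\le C_R\,d_H(x,y)$.*

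*Proof.* (a) Since $Z$ is connected of diameter $1$, there is $\omega$ at distance at least $1/4$ from both $\xi$ and $\eta$. Let $H\ni o$ be centred at $\omega$. Then $\rho_H(\xi,\eta)\le16e^{-s}$, so $d_{H^{-t}}(\xi,\eta)\lesssim U(t-s)$. Cut a shortest path in $H^{-t}$ into pieces of length less than $L(0)$, and use $\rho\le\rho_H$.

(b) The map $\gamma$ is Lipschitz for $\rho$. Apply (a) to each step of the image of a chain.

(c) We have $\rho\le e^R\rho_{x^t}\le e^{R-t}\rho_H$. Cut a shortest path in $H$ into pieces of length less than $L(-R)$. ∎

A chain in $Z$ may pass through the centre of a horosphere, so it could be much shorter than any path in that horosphere. The next proposition uses the discreteness of $\Gamma$ to show that this does not affect the diameter.

**Proposition 3.2.** *For $t\ge0$, $\max_{Z\times Z}N_t\asymp U(t)$.*

*Proof.* The upper bound is Lemma 3.1(a). Suppose that $\max N_{t_j}=o(U(t_j))$ for some sequence $t_j\to\infty$.

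Call a continuous function $u$ on an open set $\Omega\subset Z$ *admissible* if it is a locally uniform limit of functions $u_j$ such that, for all compact $K\subset\Omega$ and all $\lambda>0$,
$$\sup\{|u_j(\xi)-u_j(\eta)|:\xi,\eta\in K,\ \rho(\xi,\eta)\le\lambda e^{-t_j}\}=O(1/U(t_j))\quad\text{as }j\to\infty.$$
Admissibility is preserved by $\Gamma$. Summing along chains shows that every admissible function on all of $Z$ is constant. If $\Omega=Z\setminus\{\omega\}$, call $\omega$ the *pole* of $u$.

*Step 1: there is a nonconstant admissible function with a pole.* Choose $x_j,y_j\in H_j$ with $\rho_{H_j}(x_j,y_j)\le1$ and $d_{H_j^{-t_j}}(x_j,y_j)\ge U(t_j)/2$. After translating by $\Gamma$ and passing to a subsequence, $v_{x_j}$ converges. The limit defines a horosphere $H$ with centre $\omega$. By (2.2), $\rho_{H_j}\to\rho_H$ locally uniformly off $\omega$. By (2.3), $\bar x_j$ and $\bar y_j$ stay away from $\omega$.

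Put $u_j=d_{H_j^{-t_j}}(x_j,\cdot)/U(t_j)$, with any value at the centre of $H_j$. By (2.5),
$$|u_j(\xi)-u_j(\eta)|\le\max\{\rho_{H_j}(\xi,\eta),\ \rho_{H_j}(\xi,\eta)^b\}.$$
A subsequence therefore converges locally uniformly to a nonconstant function $u$ on $Z\setminus\{\omega\}$. It satisfies $|u(\xi)-u(\eta)|\le\rho_H(\xi,\eta)$ whenever $\rho_H(\xi,\eta)\le1$. It is admissible, because the pairs in the definition have bounded distance in $H_j^{-t_j}$.

*Step 2: if two admissible functions with poles are both defined and injective on the same three-point set $T$, then their poles coincide.* Let $f,f'$ be such functions, with poles $\zeta\ne\zeta'$. For $\epsilon>0$ consider
$$w=\bigl(\min\{|f-f(\zeta')|,\ |f'-f'(\zeta)|\}-\epsilon\bigr)_+ .$$
This function vanishes near both poles. So do the corresponding approximating functions, on fixed neighbourhoods and for large $j$. Hence $w$ extends to an admissible function on $Z$, and so $w\equiv0$.

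However, at most one point of $T$ has $f=f(\zeta')$, and at most one has $f'=f'(\zeta)$. At a remaining point, $w>0$ for small $\epsilon$. This is a contradiction.

*Step 3: $u$ separates three balls at arbitrarily small scales.* Let $\operatorname{osc}(y,r)$ be the oscillation of $u$ on $\mathcal B_H(y,r)$. There is $\Lambda$ such that $\mathcal B_H(y,r)$ always lies in a connected subset of $\mathcal B_H(y,\Lambda r)$, namely the intrinsic ball of radius $U(0)$ in $H^{\log r}$. Call $(y,r)$ *good* if
$$\operatorname{osc}(y',r/8)<\tfrac14\operatorname{osc}(y,r)\qquad\text{for all }y'\in\mathcal B_H(y,\Lambda r).$$
In that case, take a maximum and a minimum point of $u$ on $\mathcal B_H(y,r)$, and a point of $\mathcal B_H(y,\Lambda r)$ where $u$ takes the middle value. The balls of radius $r/8$ about these three points have disjoint images under $u$.

The set of points near which $u$ is not constant is infinite, since finite sets do not disconnect $Z$. The stabilizer $\Gamma_\omega$ is trivial or cyclic, so we can choose such a point $z$ outside its limit set.

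Start from $(z,r_0)$ with $r_0$ small. Whenever $(y,r)$ is not good, replace it by a pair $(y',r/8)$ violating the inequality. After $i$ steps the oscillation is at least $4^{-i}\operatorname{osc}(z,r_0)$ and at most $2\cdot8^{-i}r_0$. So the process stops, at a point within $2\Lambda r_0$ of $z$. Hence there are good pairs $(y_i,r_i)$ with $y_i\to z$ and $r_i\to0$.

*Step 4: contradiction.* The points $p_i=y_i^{\log r_i}\in X$ converge to $z$. Choose $\gamma_i\in\Gamma$ with $d_X(\gamma_ip_i,o)\le\operatorname{diam}M$. By (2.2) and (2.3), the image under $\gamma_i$ of each of the three balls of Step 3 contains a $\rho$-ball of a fixed radius $\delta>0$. It therefore contains a point of a fixed finite $\delta$-net of $Z$.

Along a subsequence, all the functions $u\circ\gamma_i^{-1}$ are thus injective on the same triple. By Step 2, $\gamma_i\omega$ is independent of $i$. So the points $\gamma_i^{-1}o$ lie in one $\Gamma_\omega$-orbit. They converge to $z$, contrary to the choice of $z$. ∎

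Let $\xi_t\in S(o,t)$ be the point on the ray from $o$ to $\xi$. Monotonicity of Gromov products gives
$$(\xi|\eta)_o\ge t-\tfrac12d_X(\xi_t,\eta_t).\tag{3.1}$$
Conversely, if $(\xi|\eta)_o\ge t$, then $d_X(\xi_t,\eta_t)$ is bounded. For large $t$, projecting the segment $[\xi_t,\eta_t]$ radially and using Rauch comparison shows that the distance within $S(o,t)$ is bounded too. Thus
$$\max N_{t-1}-1\le\operatorname{diam}S(o,t)\lesssim\max N_t .$$
It follows that $\operatorname{diam}S(o,t)\asymp U(t)$ for large $t$, and the two definitions of $\beta$ agree.

**Proposition 3.3 (barriers).** *There are a nonempty open set $\mathcal O\subset T^1M$ and constants $0<c_1<1<C_1$ with the following properties. For a horosphere $H$ and $t\ge0$, put $\mathcal G_t=\{x\in H:\phi_tv_x\in\mathcal O\}$.*

(a) *If $x\in\mathcal G_t$, then $B_H(x,c_1U(t))\subset\mathcal B_H(x,C_1e^t)$. In particular, $\operatorname{vol}B_H(x,c_1U(t))\lesssim e^{ht}$.*

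(b) *For every $y\in H$ there is $y'\in\mathcal B_H(y,C_1e^t)$ with $\mathcal B_H(y',2c_1e^t)\subset\mathcal G_t$.*

*Proof.* Cover $Z$ by finitely many nonempty open sets of diameter at most $e^{-s}$. For $t\ge s$ their $N_t$-diameters are $\lesssim e^{-s}U(t)$, by Lemma 3.1(a) and (2.5). Fix $s$ large. By Proposition 3.2, for each $t\ge s$ some pair $(W,W')$ of these sets has $N_t(W,W')\gtrsim U(t)$.

The geodesic flow is topologically transitive, so some pair $(\xi_*,\omega_*)$ has dense $\Gamma$-orbit in $Z\times Z$. For each of the finitely many pairs $(W,W')$, choose an element of $\Gamma$ sending $(\xi_*,\omega_*)$ into $W\times W'$. By Lemma 3.1(b), there is $\delta>0$ such that
$$N_t(\xi,\eta)\gtrsim U(t)\quad\text{if }\ \rho(\xi,\xi_*)<2\delta,\ \ \rho(\eta,\omega_*)<2\delta,\ \ t\ge s.\tag{3.2}$$

Fix a point $q$ on the geodesic $(\xi_*,\omega_*)$. Consider the unit vectors based at distance less than $1$ from $q$ whose backward and forward endpoints are at distance less than $\delta$ from $\xi_*$ and $\omega_*$, respectively. Let $\mathcal O$ be their image in $T^1M$.

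Let $x\in\mathcal G_t$. After translating by $\Gamma$, $\phi_tv_x$ is one of these vectors. If $\rho_H(x,y)>C_1e^t$, then (2.3), applied in $H^t$, gives $\rho_{x^t}(\bar y,\omega)\le1/C_1$. For large $C_1$, (3.2) then applies to $(\bar x,\bar y)$, and Lemma 3.1(c) gives $d_H(x,y)\gtrsim U(t)$. For $t<s$ this bound follows from $d_H(x,y)\ge L(0)$. This proves (a).

For (b), apply (M) in $H^t$ to a nonempty open set whose closure lies in $\mathcal O$. Then increase $C_1$ and decrease $c_1$. ∎

**Proof of Theorem A.** The lower bound follows from (2.7). For almost every $v$, Birkhoff's theorem shows that $\{t\ge0:\phi_tv\in\mathcal O\}$ has a positive asymptotic density. Hence, for every $\epsilon>0$ and all large $t$, this set meets $[t,(1+\epsilon)t]$. Proposition 3.3(a) gives
$$\operatorname{vol}B_H(x,c_1U(t))\lesssim e^{(1+\epsilon)ht}$$
for all large $t$, so $\overline k(H(v))\le h/\beta$. ∎

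## 4. Regular manifolds

In this section we take condition 4 of Theorem C as the definition of regularity. By (2.4) and (2.6), it is equivalent to $U(t)\lesssim L(t)$ for $t\ge0$, and also to $U(t)\asymp L(t)\asymp e^{\beta t}$ for $t\ge0$.

**Lemma 4.1.**

(a) *If $V(2U(t))\le C_0e^{ht}$ for some $t\ge0$, then $U(t)\le CL(t)$, where $C$ depends only on $C_0$ and $M$.*

(b) *If $U(t)\lesssim e^{\beta t}$ for all $t\ge0$, and $L(t_j)\gtrsim U(t_j)$ for a sequence $t_j\to\infty$, then $M$ is regular.*

*Proof.* (a) Suppose that $L(t+s)<U(t)$. Some path of length less than $U(t)$ in some $H$ then joins points $x,y$ with $\rho_H(x,y)\ge e^{t+s}$. Choose points $z_i$ on it with $\rho_H(x,z_i)=3ie^t$, for $0\le i\le e^s/3$. The balls $\mathcal B_H(z_i,e^t)$ are disjoint and lie in $B_H(x,2U(t))$. By Lemma 2.1, $e^s\lesssim C_0$. Hence $U(t)\le L(t+s_0)\le e^{bs_0}L(t)$ for a suitable $s_0$.

(b) For $t\le t_j$, Lemma 2.3 gives $e^{\beta t_j}\lesssim L(t_j)\lesssim L(t)e^{\beta(t_j-t)}$. So $L(t)\gtrsim e^{\beta t}$. ∎

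**Proposition 4.2.** *For every $M$ there is a pseudometric $D\not\equiv0$ on $Z$ such that $D\lesssim\rho^\beta$ and the set $\{D=0\}\subset Z\times Z$ is $\Gamma$-invariant. The manifold $M$ is regular if and only if $D$ separates points. In that case $D$ is geodesic and $D\asymp\rho^\beta$.*

*Proof.* The function $f(t)=U(t)e^{-\beta t}$ is continuous and bounded below on $[0,\infty)$. Choose $t_j\to\infty$ with $f\lesssim f(t_j)$ on $[0,t_j]$. Any sequence works if $f$ is bounded, and record times work otherwise.

Put $D_j=N_{t_j}/U(t_j)$. Lemma 3.1(a) gives $D_j\lesssim\max\{\rho,e^{-t_j}\}^\beta$. By the Arzelà–Ascoli argument, a subsequence converges uniformly to a pseudometric $D\lesssim\rho^\beta$. It is nonzero by Proposition 3.2, and its zero set is invariant by Lemma 3.1(b). Middle vertices of shortest chains subconverge to $D$-midpoints. So $D$ is geodesic whenever it is a metric.

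Suppose that $D$ separates points. Let $x,y\in H$ satisfy $\rho_H(x,y)\ge e^{t_j}$, and translate so that $d_X(x^{t_j},o)\le\operatorname{diam}M$. By (2.2) and (2.3), $\rho(\bar x,\bar y)\gtrsim1$. Compactness and uniform convergence give $D_j(\bar x,\bar y)\gtrsim1$ for large $j$. By Lemma 3.1(c), $L(t_j)\gtrsim U(t_j)$. Now (2.6) shows that $f(t_j)$ is bounded, so $f$ is bounded. Lemma 4.1(b) shows that $M$ is regular.

Conversely, let $M$ be regular, and let $r=\rho(\xi,\eta)>0$. Let $H\ni o$ be centred at the point $\omega$ opposite to $\xi$. For large $t$, follow a shortest chain from $\xi$ to $\eta$ until it first reaches distance at least $r/4$ from $\xi$. This part of the chain stays at distance at least $1/2$ from $\omega$, so its steps have $\rho_H$-length at most $4e^{-t}$. Measuring in $H^{-t}$ gives
$$U(\log4)\,N_t(\xi,\eta)\ge L\bigl(t+\log(r/4)\bigr)\gtrsim r^\beta U(t).$$
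Hence $D\gtrsim\rho^\beta$. ∎

**Proof of Theorem C.** Condition 4 implies 2 by Lemma 2.1, and 2 implies 1 and 3. Condition 4 implies 5 by Proposition 4.2.

*5 implies 4.* If $D'\asymp\rho^a$ is geodesic, then $N_t\asymp1+e^{at}D'$ off the diagonal. Proposition 3.2 gives $U(t)\asymp e^{at}$. So $D\asymp D'$, and $D$ separates points.

*1 implies 4.* Choose a periodic vector in $\mathcal O$. The lower growth bound for its horosphere and Proposition 3.3(a) give $U(t)^k\lesssim e^{ht}$ along an arithmetic progression. By (2.5) this holds for all $t\ge0$. Lemma 2.2 gives $V(2U(t))\lesssim U(t)^k\lesssim e^{ht}$. Apply Lemma 4.1(a).

*3 implies 4.* Let $H$ be doubling at large scales, and let $t$ be large. Suppose that $x,y\in H$ satisfy $d_H(x,y)<U(t)$ and $\rho_H(x,y)>e^{t+s}$. On a shortest path choose $\gtrsim e^s$ points $z_i$ with $\rho_H(x,z_i)=4iC_1e^t$. Move each to a point $z_i'\in\mathcal G_t$ by Proposition 3.3(b).

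The points $z_i'$ lie in $B_H(x,CU(t))$, and they are $c_1U(t)$-separated by Proposition 3.3(a). Doubling bounds their number, so $s<s_0$ for a constant $s_0$. Since the leaf of $H$ is dense and the inequalities on $x,y$ are strict, the same bound holds in every horosphere. Hence $U(t)\le L(t+s_0)\lesssim L(t)$. ∎

## 5. The counterexample

We slightly dilate a hyperbolic metric near a totally geodesic hypersurface with a very wide collar. This creates shortcuts in some horospheres while hardly changing $\beta$.

### The manifold

We use the classical arithmetic examples (compare [GT]). Let
$$q=x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2,$$
and let $\Gamma$ be the principal congruence subgroup of large level $m\in\mathbb N$ in $SO_0(q;\mathbb Z[\sqrt2])$. It is a torsion-free uniform lattice. Let $P_0\subset\mathbb H^n$ be the hyperplane orthogonal to $e_1$.

For $\gamma\in\Gamma$ put $a=\langle\gamma e_1,e_1\rangle\equiv1\pmod m$. The Galois conjugate of $q$ is positive definite. So $|a^\sigma|\le1$, and $a=1$ only if $\gamma e_1=e_1$. If $a\ne1$, then $m^2\le|(a-1)(a^\sigma-1)|\le2|a-1|$, and therefore
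$$\cosh\operatorname{dist}(P_0,\gamma P_0)=|a|\ge m^2/2-1 .$$
Thus $\mathcal P=\Gamma P_0$ is a union of hyperplanes whose mutual distances tend to infinity with $m$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ near $0$ and supported in $(-1,1)$. With $g_0$ the hyperbolic metric, put
$$g=e^{2\tau\chi(\operatorname{dist}(\cdot,\mathcal P))}g_0 .$$
Its curvature is $-1+O(\tau)$, uniformly for large $m$. Fix $\tau>0$ small enough for the required pinching. The hyperplane $P_0$ is totally geodesic for $g$, with constant curvature $-\alpha^2$, where $\alpha=e^{-\tau}<1$.

**Proposition 5.1.** *For large $m$, $\beta(g)>\alpha$.*

*Proof.* Use the upper half-space model $\mathbb R^d\times(0,\infty)$ for $g_0$. Call a point *clear* if its $g_0$-distance from $\mathcal P$ is at least $A$. Here $A\ge8$ is a constant with the following property.

> If $(x,r)$ is clear and $P\subset\mathcal P$ is a hyperplane, then the vertical projection $\Pi$ of $P\cap(B(x,2r)\times(0,2r))$ has diameter at most $r/100$.

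Such an $A$ exists, independently of $m$. Indeed, if two points of this box are at horizontal distance more than $r/100$, the segment between them reaches height $r/200$ and passes within a bounded distance of $(x,r)$.

Fix a large $\lambda$, and then take $m$ large in terms of $\lambda$. Choose coordinates in which $o=(0,1)$ is clear. Let $E\subset\mathbb R^d\cup\{\infty\}$ be any connected set containing $0$ and $\infty$.

*Claim.* If $x\in E$ and $(x,r)$ is clear, then there are at least $\lambda/10$ points $y\in E\cap B(x,r/2)$, mutually at least $3r/\lambda$ apart, such that $(y,r/\lambda)$ is clear and $\{y\}\times[r/\lambda,r]$ is at distance at least $2$ from $\mathcal P$.

To prove this, choose $y_i\in E$ with $|y_i-x|=3ir/\lambda$ for $0\le i\le\lambda/6$. For large $m$, at most one hyperplane $P$ comes within distance $A$ of $B(x,r)\times[r/\lambda,r]$. If there is none, keep all the $y_i$. Otherwise discard those within $r/20$ of $\Pi$. This removes at most $0.04\lambda+1$ points and leaves at least $\lambda/10$.

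For a remaining $y$ and $s\le r$, the point $(y,s)$ is at Euclidean distance at least $r/20$ from $P$. Its hyperbolic distance from $P$ is therefore at least $\log(1+r/(20s))$. This exceeds $A$ when $s=r/\lambda$, and exceeds $2$ when $s\le r/200$. When $r/200\le s\le r$, the point $(y,s)$ is within distance $6$ of the clear point $(x,r)$. The claim follows.

Iterate the claim $j$ times, starting from $(0,1)$. Descendants of a point of generation $i$ stay within $\lambda^{-i}$ of it. We obtain a $\lambda^{-j}$-separated set $Y_j\subset E\cap B(0,1)$ of at least $(\lambda/10)^j$ points. For $y\in Y_j$, the segment $\{y\}\times[\lambda^{-j},1]$ lies within distance $1$ of the segments chosen for $y$ and its ancestors. So $g=g_0$ along it.

For distinct $y,y'\in Y_j$, the $g_0$-geodesic $(y,y')$ passes within a bounded distance of this segment. By the Morse lemma, so does the $g$-geodesic. Hence the Gromov product for $g$ satisfies
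$$(y|y')_o\le j\log\lambda+C,$$
with $C$ independent of $j$ and $E$.

Put $t=j\log\lambda+C+1$. Take any path in the $g$-sphere $S(o,t)$ joining the directions of $0$ and $\infty$, and let $E$ be its radial projection to the boundary. By (3.1), the path contains at least $(\lambda/10)^j$ points at mutual distance at least $2$. Therefore
$$\beta(g)\ge1-\frac{\log10}{\log\lambda},$$
which exceeds $\alpha$ for large $\lambda$. ∎

**Proof of Theorem B.** Rescale $g$ so that its curvature lies in $[-1-\varepsilon,-1]$, and keep writing $-\alpha^2$ for the curvature of $P_0$. The inequality $\alpha<\beta$ is preserved.

Let $H$ be centred at a point of $\partial P_0$. Then $H\cap P_0$ is a flat $\mathbb R^{n-2}$. On it, $\rho_H(x,y)=(\alpha|x-y|)^{1/\alpha}$, since (2.2) can be computed inside $P_0$. A flat ball of radius $U(t)$ about $x\in H\cap P_0$ therefore contains $\gtrsim(U(t)e^{-\alpha t})^{n-2}$ points that are $3e^t$-separated for $\rho_H$. Their Hamenstädt balls of radius $e^t$ are disjoint and lie in $B_H(x,2U(t))$. By Lemma 2.1,
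$$\underline k(H)\ge k_1:=k(M)+(n-2)(1-\alpha/\beta)>k(M).$$

Fix $\kappa$ with $k(M)<\kappa<k_1$. By Lemma 2.2, $\overline k(H(v))\ge\kappa$ for a residual set of $v$. By topological transitivity, the vectors that visit $\mathcal O$ at arbitrarily large times also form a residual set. For those vectors, $\underline k(H(v))=k(M)$ by Proposition 3.3(a) and Theorem A. ∎

## 6. Metrics near a locally symmetric one

Let $X_0$ be a rank one symmetric space with maximal curvature $-1$. Let $\rho_0$ be its boundary metric and $\mathsf G$ the identity component of its isometry group. Identify $\partial X_0\setminus\{\infty\}$ with the Iwasawa group $\mathsf N$. Left translations and the dilations $\delta_s$ of $\mathsf N$ belong to $\mathsf G$. By homogeneity, the Carnot–Carathéodory distance $d_c$ is comparable to a Hamenstädt metric. So $\rho_0\lesssim d_c$, and the two are comparable on compact subsets of $\mathsf N$.

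We use two known facts.

* For a uniform lattice $\Gamma<\mathsf G$, every $\mathsf N$-orbit in $\Gamma\backslash\mathsf G$ is dense [Ve].
* The function $d_c(1,\cdot)$ is smooth off $[\mathsf N,\mathsf N]$. This is clear in the abelian case. Otherwise it follows from the explicit distance formula for H-type groups; see [El].

**Lemma 6.1.** *Let $\Gamma<\mathsf G$ be a uniform lattice. There is $\kappa\in(0,1)$ such that, for all $p\ne q$ in $\mathsf N$ and all $\xi\ne\eta$ in $\partial X_0$, some $\gamma\in\Gamma$ satisfies*
$$d_c(p,\gamma\xi)+d_c(\gamma\eta,q)\le(1-\kappa)\,d_c(p,q).$$

*Proof.* We first show that for all such $p,q,\xi,\eta$ and every $a\in\mathsf G$, some $\gamma\in\Gamma$ satisfies
$$d_c(p,a^{-1}\gamma\xi)+d_c(a^{-1}\gamma\eta,q)<d_c(p,q).\tag{6.1}$$

Take a shortest path from $p$ to $q$. Choose a point $z$ on it at which it has a unit horizontal velocity $e$, and whose image in $\mathsf N/[\mathsf N,\mathsf N]$ differs from those of $p$ and $q$. The functions $d_c(p,\cdot)$ and $d_c(\cdot,q)$ are $1$-Lipschitz and smooth near $z$. Their horizontal gradients at $z$ are therefore $e$ and $-e$. Let $\psi:\mathsf N\to\mathbb R$ be the homomorphism given by the $e$-coordinate. Uniformly for $y,y'$ in compact sets,
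$$d_c(p,z\delta_sy)+d_c(z\delta_sy',q)=d_c(p,q)-s\bigl(\psi(y')-\psi(y)\bigr)+O(s^2).\tag{6.2}$$

The group $\mathsf G$ is $2$-transitive on $\partial X_0$. So there is a nonempty open $W\subset\mathsf G$ such that, for $w\in W$, the points $w\xi,w\eta$ lie in a fixed compact subset of $\mathsf N$ and $\psi(w\eta)-\psi(w\xi)\ge1$.

By density of $\mathsf N$-orbits and compactness, there is a compact $K\subset\mathsf N$ such that $a'K$ meets $\Gamma W^{-1}$ for every $a'\in\mathsf G$. Take $a'=az\delta_s$. We get $a^{-1}\gamma=z\delta_s\nu w$ with $\gamma\in\Gamma$, $\nu\in K$ and $w\in W$. Now (6.2), with $y=\nu w\xi$ and $y'=\nu w\eta$, gives (6.1) for small $s$.

Fix $\xi_0\ne\eta_0$. The function
$$(q,a,a')\longmapsto\inf_{\gamma\in\Gamma}\bigl[d_c(1,a^{-1}\gamma a'\xi_0)+d_c(a^{-1}\gamma a'\eta_0,q)\bigr]$$
is upper semicontinuous on the compact space $\{q:d_c(1,q)=1\}\times(\Gamma\backslash\mathsf G)^2$. By (6.1) it is less than $1$, so it is less than $1-\kappa$ for some $\kappa>0$. Every pair of distinct points of $\mathsf N$ is the image of such a pair $(1,q)$ under a similarity $a\in\mathsf G$. Every pair $(\xi,\eta)$ has the form $a'(\xi_0,\eta_0)$. The lemma follows. ∎

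**Proof of Theorem D.** Apply Lemma 6.1 to $\Gamma\cap\mathsf G$. Choose $\theta<1$ with $2^{1-\theta}(1-\kappa)^\theta<1$, and put $\varepsilon=-\log\theta$.

After normalizing both metrics, $K_1^2g_0\le g\le K_2^2g_0$ with $K_1/K_2=\theta$. The Morse lemma gives
$$\rho_0^{K_2}\lesssim\rho\lesssim\rho_0^{K_1}.\tag{6.3}$$
By the triangle inequality for $\rho_0$, $\max N_t\gtrsim e^{t/K_2}$, so $\beta\ge1/K_2$. The pseudometric of Proposition 4.2 thus satisfies $D\lesssim\rho_0^\theta$. Let $A<\infty$ be the least constant with $D\le A\,d_c^\theta$ on $\mathsf N$. Since $D\not\equiv0$, we have $A>0$.

Suppose that $D(\xi,\eta)=0$ for some $\xi\ne\eta$. Then $D(\gamma\xi,\gamma\eta)=0$ for all $\gamma\in\Gamma$. With $\gamma$ from Lemma 6.1, concavity gives
$$D(p,q)\le D(p,\gamma\xi)+D(\gamma\eta,q)\le A\,2^{1-\theta}(1-\kappa)^\theta d_c(p,q)^\theta$$
for all $p\ne q$. This contradicts the minimality of $A$. So $D$ separates points, and $g$ is regular. ∎

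*Remark.* The comparison (6.3) holds between any two negatively curved metrics on $M$. With Proposition 3.2, it shows that $k(M,g)$ is $C^0$-continuous in $g$. Theorems D and E(2) then show that every $k$ in some interval $[Q,Q+\eta)$ occurs as the exact order of growth of all horospheres of a metric on $M$.

## 7. Rigidity

### Proof of Theorem E(2)

If $M$ is locally symmetric, then $k(M)=Q$ by Theorem A. It remains to show that $k:=k(M)\le Q$ implies local symmetry. We adapt Mostow's absolute continuity argument to the pseudometric $D$.

The group $\Gamma$ acts cocompactly on $X$ and on $X_0$. Identify their boundaries by the equivariant quasisymmetric homeomorphism. Let $\mu_0$ be the Patterson–Sullivan measure of $X_0$, which is equivalent to Haar measure on $\mathsf N$. Choose $\xi_0$ so that $u=D(\xi_0,\cdot)$ is nonconstant.

Let $B(x,s)$ be a $d_c$-ball, with $s\le1$ and $x$ in a compact subset of $\mathsf N$ on which constants may depend. By quasisymmetry, it contains a $\rho$-ball of radius comparable to its $\rho$-diameter. Therefore
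$$\operatorname{osc}_{B(x,s)}u\lesssim\bigl(\operatorname{diam}_\rho B(x,s)\bigr)^\beta\lesssim\mu(B(x,s))^{1/k}\lesssim\mu(B(x,s))^{1/Q}.$$
For a unit horizontal vector $e$, this gives
$$\frac{|u(x\exp(se))-u(x)|}{s}\lesssim f_s(x):=\Bigl(\frac{\mu(B(x,s))}{s^Q}\Bigr)^{1/Q}.$$
By Fubini's theorem, the functions $f_s$ are bounded in $L^Q_{\rm loc}(\mathsf N)$.

Suppose that $\mu\perp\mu_0$. By differentiation of measures, $f_s\to0$ almost everywhere as $s\to0$. Since $Q>1$, also $f_s\to0$ in $L^1_{\rm loc}$. All horizontal distributional derivatives of $u$ then vanish, so $u$ is constant. This is a contradiction, so $\mu$ and $\mu_0$ are not mutually singular.

We finish with an argument of Sullivan [Su]. The measures $\rho^{-2h}\mu\otimes\mu$ and $\rho_0^{-2Q}\mu_0\otimes\mu_0$ are $\Gamma$-invariant and ergodic [Ro]. They are not mutually singular, so they are proportional. Thus $\mu=f\mu_0$, and $f(\xi)f(\eta)=c\,\rho(\xi,\eta)^{2h}\rho_0(\xi,\eta)^{-2Q}$ almost everywhere.

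It follows that $\rho^h$ and $\rho_0^Q$ have the same cross-ratios almost everywhere, and hence everywhere by continuity. Evaluating on $(\gamma^-,\gamma^+,\xi,\gamma\xi)$ gives $h\,\ell(\gamma)=Q\,\ell_0(\gamma)$ for the translation lengths of every $\gamma\in\Gamma$. By [H3], which uses [BCG], a closed negatively curved manifold with the marked length spectrum of a locally symmetric one is isometric to it. Apply this after rescaling $M$. ∎

### Proof of Theorem E(1)

We need a weighted version of the method of nested almost minimal separating sets of Guth [Gu] and Papasoglu [Pap].

**Lemma 7.1.** *There is $c_d>0$ with the following property. For every horosphere $H$, every Borel function $w:H\to(0,1]$ with finitely many values, and every $R\ge1$, some $x\in H$ satisfies*
$$\int_{B_H(x,r)}w\ \ge\ c_d\,w(x)\,r^d\qquad\text{for all }r\in[1,R].$$

*Proof.* In this proof balls are open. Choose an embedded $d$-cube $I\subset H$ whose opposite faces $F_j^\pm$ are more than $2R$ apart. By (2.1), it suffices to take a cube of fixed size in $H^t$ with $t$ large.

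Put $m_j(E)=\int_Ew\,d\mathcal H^j$. Eilenberg's inequality [Fe, 2.10.25], applied on each level set of $w$, gives
$$\int^*m_{j-1}(E\cap f^{-1}(s))\,ds\le C_d\,m_j(E)\tag{7.1}$$
for Borel sets $E$, $1$-Lipschitz functions $f:H\to\mathbb R$, and $1\le j\le d$.

A *$j$-cut* of a compact set $\Sigma\subset I$ is a closed subset $\Sigma'$ such that $\Sigma\setminus\Sigma'$ is a disjoint union of relatively open sets $W^-$ and $W^+$ with $W^\pm\cap F_j^\mp=\emptyset$. Put $\Sigma_d=I$. For $j=d,\dots,1$, choose a $j$-cut $\Sigma_{j-1}$ of $\Sigma_j$ whose $m_{j-1}$-measure is within $\epsilon$ of the infimum. The infimum is finite, by (7.1) with $f=d_H(\cdot,F_j^-)$.

The set $\Sigma_0$ is nonempty. To see this, define $f_j$ on $\Sigma_j$ to be $\pm\min\{1,d_H(\cdot,\Sigma_{j-1})\}$ on $W^\pm$ and $0$ on $\Sigma_{j-1}$. By Tietze's theorem, extend $f_j$ continuously to $I$ with $\pm f_j\ge0$ on $F_j^\pm$. The Poincaré–Miranda theorem gives a common zero $x$ of the $f_j$. By descending induction, $x$ lies in every $\Sigma_j$.

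For $r\le R$, the ball $B=B_H(x,r)$ misses one of the faces $F_j^\pm$. With $S=\{d_H(x,\cdot)=r\}$, the set $(\Sigma_{j-1}\setminus B)\cup(\Sigma_j\cap S)$ is therefore another $j$-cut of $\Sigma_j$: assign $\Sigma_j\cap B$ to the appropriate side. Almost minimality gives
$$m_{j-1}(\Sigma_{j-1}\cap B)\le m_{j-1}(\Sigma_j\cap S)+\epsilon .$$
By (7.1), the functions $a_j(r)=m_j(\Sigma_j\cap B_H(x,r))$ satisfy
$$C_d\,a_j(r)\ge\int_0^ra_{j-1}(s)\,ds-\epsilon R,\qquad a_0\ge w(x).$$
Thus $a_d(r)\ge w(x)r^d/(C_d^d\,d!)-\epsilon\,C(R,d)$. Choose $\epsilon$ small in terms of $R$ and $\min w$. ∎

Now suppose that $V(2r_i)\le C_0r_i^d$ for some sequence $r_i\to\infty$. We must show that the curvature is constant. Constants may depend on $C_0$.

*Claim:* $U(t)^d\lesssim e^{ht}$ for $t\ge0$.

Suppose not, and fix a large integer $m$. Choose large times $t_1<\dots<t_m$, with gaps greater than $\log(2C_1/c_1)$, such that
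$$e^{ht_l}\le m^{-2}U(t_l)^d\qquad(1\le l\le m).$$
In a horosphere $H$, put $F=H\setminus\bigcup_l\mathcal G_{t_l}$. Let $w=1$ on $F$ and $w=1/m$ elsewhere.

We first show that $F$ is sparse. The sets
$$E_l=\{z\in H:c_1e^{t_l}\le\rho_H(z,F)\le2C_1e^{t_l}\}$$
are pairwise disjoint. Let $x\in H$, and let $r$ be large in terms of $t_m$. Take a maximal $5C_1e^{t_l}$-separated subset, for $\rho_H$, of $F\cap B_H(x,r)$. For each of its points $y$, take $y'$ from Proposition 3.3(b). The balls $\mathcal B_H(y',c_1e^{t_l})$ are disjoint and lie in $E_l\cap B_H(x,2r)$. The balls $\mathcal B_H(y,5C_1e^{t_l})$ cover $F\cap B_H(x,r)$. By Lemma 2.1,
$$\operatorname{vol}(F\cap B_H(x,r))\lesssim\operatorname{vol}(E_l\cap B_H(x,2r)).$$
Summing over $l$ gives $\operatorname{vol}(F\cap B_H(x,r))\lesssim V(2r)/m$. Hence, for large $i$ and all $x$,
$$\int_{B_H(x,r_i)}w\lesssim r_i^d/m,\tag{7.2}$$
with a constant independent of $m$.

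Take $x$ from Lemma 7.1 with $R=r_i$ and $i$ large. If $x\in F$, then (7.2) gives $c_d\lesssim1/m$. If $x\in\mathcal G_{t_l}$, use the radius $r=c_1U(t_l)$ and Proposition 3.3(a) to get
$$\frac{c_d}m\,(c_1U(t_l))^d\lesssim e^{ht_l}\le m^{-2}U(t_l)^d.$$
Both cases are impossible for large $m$. This proves the claim.

Define $s_i$ by $U(s_i)=r_i$. By (2.7) and the claim,
$$e^{hs_i}\lesssim V(2U(s_i))\lesssim U(s_i)^d\lesssim e^{hs_i}.$$
So $\beta=h/d$, and the claim says that $U(t)\lesssim e^{\beta t}$. The two parts of Lemma 4.1 show that $M$ is regular. By Proposition 4.2, $D\asymp\rho^\beta$ is an Ahlfors $d$-regular metric on the $d$-sphere $Z$. The action of $\Gamma$ on $(Z,D)$ is uniformly quasi-Möbius and cocompact on distinct triples.

Bonk and Kleiner [BK, Theorem 1.1] prove that such an action, on a compact Ahlfors $d$-regular space of topological dimension $d$, is conjugate to a Möbius action on $S^d$. Our action is also faithful and properly discontinuous on triples. So $\Gamma$ is a uniform lattice in $\operatorname{Isom}(\mathbb H^n)$. Thus $M$ is homotopy equivalent to a real hyperbolic manifold, and $k(M)=d=Q$. The proof of Theorem E(2) shows that $M$ is homothetic to that manifold.

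Finally, a horosphere quasi-isometric to $\mathbb R^d$ has $V(r)=O(r^d)$, since each of its $r$-balls is covered by $O(r^d)$ balls of a fixed radius. ∎

### Proof of Theorem E(3)

By (2.5) and Lemma 2.1, horospheres have polynomial growth. By Gromov's theorem [Gr], we may assume that $H$ is quasi-isometric to a simply connected nilpotent Lie group. Such groups are doubling, so $M$ is regular by Theorem C. By Pansu's theorem [Pan], the rescalings of this group converge to a Carnot group $(\mathsf N,d_c)$.

Regularity gives
$$e^{-\beta t}(1+d_H)\asymp e^{-\beta t}+\rho_{H^t}^\beta .$$
Fix $x\in H$. Choose $t_j\to\infty$ and $\gamma_j\in\Gamma$ such that $\gamma_j\phi_{t_j}v_x$ converges. The limit defines a horosphere $H'$ with centre $\omega'$. By (2.2) and (2.3), the pointed spaces $(H,\rho_{H^{t_j}},x)$ converge to $(H',\rho_{H'})$. The rescaled quasi-isometries therefore subconverge to a bijection $\mathsf N\to Z\setminus\{\omega'\}$ under which $d_c\asymp\rho_{H'}^\beta$.

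Consequently, $\mathsf N$ has topological dimension $d$ and Hausdorff dimension $h/\beta=k(M)$. The group $\Gamma$ acts on $\mathsf N\cup\{\infty\}$ by uniformly quasi-Möbius maps, properly discontinuously and cocompactly on triples. If $d=2$, the nilpotent group is $\mathbb R^2$, and Theorem E(1) applies. Assume that $d\ge3$.

By Dymarz, Fisher and Xie [DFX, Theorem 1.1], a uniformly quasiconformal action on $\mathsf N\cup\{\infty\}$ that is cocompact on triples is conjugate to a conformal action, for a suitable Carnot–Carathéodory metric. By Cowling and Ottazzi [CO, Theorem 4.1], together with the regularity theorem of [CC], there are two possibilities:

* all conformal maps are affine, and so fix $\infty$;
* $\mathsf N$ is the Iwasawa group of a rank one symmetric space $X_0$, and conformal maps are boundary values of isometries of $X_0$.

The first is impossible, because $\Gamma$ has no fixed point in $Z$. So $\Gamma$ is a uniform lattice in $\operatorname{Isom}(X_0)$, and $k(M)=\dim_{\rm Haus}\mathsf N=Q$. By Theorem E(2), $M$ is locally symmetric. ∎

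## References

[An] D. V. Anosov, *Geodesic flows on closed Riemannian manifolds of negative curvature*, Proc. Steklov Inst. Math. 90 (1967).

[BCG] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995).

[BCH] G. Besson, G. Courtois, S. Hersonsky, *On horospherical rigidity*, arXiv:2411.15093.

[BF] M. Bonk, T. Foertsch, *Asymptotic upper curvature bounds in coarse geometry*, Math. Z. 253 (2006).

[BK] M. Bonk, B. Kleiner, *Rigidity for quasi-Möbius group actions*, J. Differential Geom. 61 (2002).

[Bo] M. Bourdon, *Structure conforme au bord et flot géodésique d'un CAT(−1)-espace*, Enseign. Math. 41 (1995).

[CC] L. Capogna, M. Cowling, *Conformality and Q-harmonicity in Carnot groups*, Duke Math. J. 135 (2006).

[CLS] G. Courtois, P. Lessa, E. Sequeira, *Volume growth of horospheres in diagonalizable Heintze groups*, arXiv:2505.16450.

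[Co] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).

[CO] M. Cowling, A. Ottazzi, *Conformal maps of Carnot groups*, Ann. Acad. Sci. Fenn. Math. 40 (2015).

[DFX] T. Dymarz, D. Fisher, X. Xie, *A fibered Tukia theorem for nilpotent Lie groups*, Ann. Fenn. Math. 48 (2023).

[El] N. Eldredge, *Precise estimates for the subelliptic heat kernel on H-type groups*, J. Math. Pures Appl. 92 (2009).

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Gr] M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981).

[GSWW] D. Groves, E. Stark, G. Walsh, K. Whyte, *Hyperbolic spaces with geometric and geometrically finite quasi-actions are symmetric*, arXiv:2604.13898.

[GT] M. Gromov, W. Thurston, *Pinching constants for hyperbolic manifolds*, Invent. Math. 89 (1987).

[Gu] L. Guth, *Systolic inequalities and minimal hypersurfaces*, Geom. Funct. Anal. 19 (2010).

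[H1] U. Hamenstädt, *A new description of the Bowen–Margulis measure*, Ergodic Theory Dynam. Systems 9 (1989).

[H2] U. Hamenstädt, *Entropy-rigidity of locally symmetric spaces of negative curvature*, Ann. of Math. 131 (1990).

[H3] U. Hamenstädt, *Cocycles, symplectic structures and intersection*, Geom. Funct. Anal. 9 (1999).

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).

[Ki] K. Kinneberg, *Rigidity for quasi-Möbius actions on fractal metric spaces*, J. Differential Geom. 100 (2015).

[Pan] P. Pansu, *Croissance des boules et des géodésiques fermées dans les nilvariétés*, Ergodic Theory Dynam. Systems 3 (1983).

[Pap] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. 30 (2020).

[Ro] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).

[Su] D. Sullivan, *Discrete conformal groups and measurable dynamics*, Bull. Amer. Math. Soc. 6 (1982).

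[Ve] W. Veech, *Minimality of horospherical flows*, Israel J. Math. 21 (1975).
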